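\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}

\begin{document}
\title{Covering graphs by transient Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a power of a logarithm, which graphs carry a transient nearest neighbor Markov chain that crosses every edge with positive probability. The criterion counts the connected components of slabs of the graph. Its necessary half holds for all chains, reversible or not, and its sufficient half produces a reversible chain. For wedges we obtain an exact test, which differs from the test for recurrence by one logarithm. We also show that the property is not invariant under quasi-isometries of bounded degree graphs, and that $\Z^2$ carries such a chain which is reversible and whose transition probabilities tend to $1/4$. This answers three problems of Benjamini and Hermon, the last one contrary to their prediction.
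\end{abstract}

\section{Introduction}
In this paper we give a geometric criterion for the existence of a transient Markov chain that crosses all edges of a given graph. The question is due to Benjamini and Hermon \cite{BH}. They showed that such a graph must be recurrent and have one end, and presented an example of Kozma on $\Z^2$.

We first fix our terminology. Unless stated otherwise, graphs $G=(V,E)$ are infinite, connected, simple and locally finite. A \emph{chain on $G$} is an irreducible Markov chain on $V$ with $P(x,y)>0$ only when $x\sim y$. We call $G$ \textbf{coverable} if some transient chain on $G$, with positive probability, crosses every edge in at least one direction. If the chain can be taken to be reversible, $G$ is \textbf{reversibly coverable}. The starting point is irrelevant. It is also enough to cross all but finitely many edges, since the chain may begin with a closed walk through any given finite set of edges.

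Let $\widetilde G$ be the metric graph in which each edge is a unit interval. Functions on $V$ are extended to $\widetilde G$ by linear interpolation. A function $f:V\to\R$ is \emph{proper} if $\{x:f(x)\le a\}$ is finite for all $a$. A \textbf{strand} of $f$ over $(a,b)$ is a connected component of the slab $\{a<f<b\}\subset\widetilde G$ whose closure meets both $\{f=a\}$ and $\{f=b\}$. Let $n_f(a,b)$ be the number of these strands, and set
\[
\mathcal I_\alpha(f):=\iint_{a<b}n_f(a,b)\log^{\alpha}n_f(a,b)\,da\,db ,
\]
the integrand being $0$ when $n_f\le1$.

\begin{maintheorem}\label{thm:1}
Let $G$ be any graph.
\begin{itemize}
\item[(i)] If $G$ is coverable, then $\mathcal I_1(f)<\infty$ for some proper $f$.
\item[(ii)] If $\mathcal I_\alpha(f)<\infty$ for some proper $f$ and some $\alpha>3$, then $G$ is reversibly coverable.
\end{itemize}
\end{maintheorem}

For graphs with a regular layered structure there is no gap. The next theorem is the analogue of the Nash-Williams and T.~Lyons criteria for recurrence, each corrected by one logarithm.

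\begin{maintheorem}\label{thm:2}
\begin{itemize}
\item[(i)] Let $V_0,V_1,\ldots$ partition $V$ into finite connected sets, with no edges between $V_i$ and $V_j$ for $|i-j|>1$. Let $k_i$ be the number of edges between $V_i$ and $V_{i+1}$. If $\sum_i 1/(k_i\log (2k_i))=\infty$, then $G$ is reversibly coverable.
\item[(ii)] If there is a unit flow $\theta$ from a vertex to infinity with
\[\sum_{e:\,\theta(e)\ne0}\frac{\theta(e)^2}{\log(2+1/|\theta(e)|)}<\infty,\]
then $G$ is not coverable.
\end{itemize}
\end{maintheorem}

\begin{corollary}\label{c:wedge}
Let $h:\Z_+\to\{1,2,\ldots\}$ satisfy $0\le h(n+1)-h(n)\le1$. The wedge $\{(x,y,z)\in\Z^3:0\le y\le x,\ 0\le z<h(x)\}$ is coverable iff $\sum_{n\ge2}1/(nh(n)\log n)=\infty$.
\end{corollary}
\begin{proof}
If the sum diverges, apply part (i) to the layers $\{x=n\}$. If it converges, let $U,U'$ be independent and uniform on $(0,1)$, and join the points $(n,\lfloor Un\rfloor,\lfloor U'h(n)\rfloor)$ by paths of at most three edges. The mean of this random path is a unit flow of size $O(1/(nh(n)))$ on each of the $O(nh(n))$ edges meeting the $n$th layer. Apply part (ii).
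\end{proof}

Theorems \ref{thm:1} and \ref{thm:2} answer \cite[Problem 1.2]{BH}, which asks for a natural condition making a recurrent graph coverable. The condition suggested there, having one end, is not sufficient: the wedge with $h(n)\asymp\log n$ is recurrent by the Nash-Williams criterion, but it is not coverable.

Problem 1.3 of \cite{BH} asks whether coverability is invariant under quasi-isometries. It is not, so no criterion with that invariance can be both necessary and sufficient.

\begin{maintheorem}\label{thm:3}
There are a reversibly coverable graph $G$ of maximal degree $8$ and a spanning subgraph $G'$ which is not coverable, such that neighbors in $G$ are at distance at most $2$ in $G'$.
\end{maintheorem}

Problem 1.4 of \cite{BH} asks to show that $\Z^2$ cannot be covered by a transient reversible chain whose transition probabilities are bounded from below. That statement is false.

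\begin{maintheorem}\label{thm:4}
There is a transient reversible chain on $\Z^2$ which crosses every edge with positive probability, and whose transition probabilities between neighbors are positive and tend to $1/4$ at infinity.
\end{maintheorem}

\subsection{Comments}
\begin{enumerate}
\item Theorem \ref{thm:1} is not an exact characterization, and we do not believe that the exponent $3$ is optimal. The exponent $1$ cannot be raised. Indeed, $\Z^2$ is coverable, while \eqref{e:window} and the proof of Theorem \ref{thm:2}(ii), with $\log^\alpha$ in place of $\log$, show that on $\Z^2$ every proper $f$ has $\mathcal I_\alpha(f)=\infty$ for $\alpha>1$.
\item A transient graph has a unit flow of finite energy. Hence Theorem \ref{thm:2}(ii) contains the result of \cite{BH} that transient graphs are not coverable. The proof is independent of the one given there.
\item In \S\ref{s:series} we show that whenever $n_i\ge1$ and $\sum1/n_i=\infty$, some transient birth and death chain with positive probability crosses its $i$th edge at least $n_i$ times for all $i$. Theorem 4 of \cite{BH} shows that this condition is necessary, and treats the sequences given by iterated logarithms.
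\end{enumerate}

\subsection*{Open problems}
\begin{problem}
Is every coverable graph reversibly coverable?
\end{problem}
\begin{problem}
What is the infimum of the exponents $\alpha$ for which Theorem \ref{thm:1}(ii) holds?
\end{problem}

\subsection{Related work}
Recurrence of traces was proved for reversible chains by Benjamini, Gurel-Gurevich and Lyons \cite{BGL}, and for chains with a stationary measure in \cite{BH}. Later work on traces includes the results of Halberstam and Hutchcroft on cut times \cite{HH1} and on the Diaconis--Freedman conjecture \cite{HH2}. We know of no earlier progress on the three problems above.

The use of the hitting probability martingale to study the trace comes from Benjamini, Gurel-Gurevich and Schramm \cite{BGS}. A continuous interpolation of it for non-reversible chains, different from ours, appears in \cite{HH1}. Our use of Bessel's inequality replaces the eigentime identity for reversible chains \cite{AF}. Lemma \ref{l:matthews} is a multiscale form of the method of Matthews \cite{Mat}. For multiscale bounds on cover times see \cite{KKLV,BDNP,DLP,Lehec}; the chaining step in \S\ref{s:suff} follows these works. The idea of making separating sets easy to traverse, and moving between them by a barely transient birth and death chain, is Kozma's \cite[\S7]{BH}. We use standard facts on electrical networks from \cite[Ch.~2]{LP} freely.

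\subsection{Organization of this work}
In \S\ref{s:def} we extend the chain to the metric graph. In \S\ref{s:overview} we reduce Theorems \ref{thm:1}(i) and \ref{thm:2}(ii) to Proposition \ref{p:main}, which is proved in \S\ref{s:proof}. Theorems \ref{thm:2}(i) and \ref{thm:1}(ii) are proved in \S\ref{s:series} and \S\ref{s:suff}, and Theorems \ref{thm:3} and \ref{thm:4} in \S\ref{s:qi} and \S\ref{s:Z2}.

\section{Some definitions related to the metric graph}\label{s:def}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. For $e=\{x,y\}$ let $|\nabla g(e)|:=|g(x)-g(y)|$. In \S\S\ref{s:def}--\ref{s:proof} we fix a transient chain $X$ on $G$, started at $o$, which crosses all edges with probability at least $p>0$. Constants in these sections depend only on $p$.

Let $B$ be the diffusion on $\widetilde G$ which is a Brownian motion inside edges, and whose excursions from a vertex $x$ enter the edge $\{x,y\}$ with probability $P(x,y)$. This is Walsh's Brownian motion \cite{Walsh,FS}. Its successive distinct vertices form a copy of $X$. In particular, with probability at least $p$ it visits every point of $\widetilde G$. Set
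\[q(z,\omega):=\Pr_z[B\text{ never visits }\omega],\qquad v(z):=1-q(z,o).\]
By the strong Markov property, $q$ satisfies the triangle inequality. The function $v$ is positive and linear on edges, and $v(B)$ is a bounded continuous supermartingale, and a martingale away from $o$. By transience it tends to $0$ a.s. Since $X$ may visit all vertices,
\begin{equation}\label{e:v0}
\{v\ge t\}\text{ is compact for every }t>0.
\end{equation}

Let $m$ be the expected occupation measure of $B$. If $F(x,y)$ is the expected number of steps of $X$ from $x$ to $y$, then the density of $m$ on $e=\{x,y\}$, at distance $s$ from $x$, is
\begin{equation}\label{e:density}
2F(x,y)(1-s)+2F(y,x)s .
\end{equation}
Thus $m(e)$ is the expected number of crossings of $e$. Fix $t\in(0,1]$ and define
\[u:=v/t,\qquad d\mu:=\mathbf 1_{\{u<1\}}(u')^2\,dm,\]
where primes denote derivatives along edges. It\^o's formula for $((1-u(B))^+)^2$ shows that $\mu$ is a probability measure.

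A \emph{test function} is a continuous, compactly supported $g:\widetilde G\to\R$ with a Lipschitz derivative on each edge, whose outward derivatives at each vertex $x$ satisfy $\sum_yP(x,y)\partial_yg(x)=0$. For such $g$, the process $g(B_s)-\frac12\int_0^sg''(B_r)\,dr$ is a martingale \cite{FS}.

Let $A\subset\widetilde G\setminus\{o\}$ be bounded and open. A \emph{sojourn} in $A$ is a maximal time interval during which $B\in A$. For $\omega\in A$ let $\sigma_A(\omega)\ge p$ be the expected number of sojourns that visit $\omega$. For bounded $h$ define the seminorm
\[\|h\|_A^2:=\E\sum_{\text{sojourns }\tau}\Big(\int_\tau h(B_s)\,ds\Big)^2.\]

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(a)] If $\omega\in A$ and $\omega'\notin A$, then $q(\omega,\omega')+q(\omega',\omega)\ge p/\sigma_A(\omega)$.
\item[(b)] If a test function $g$ vanishes outside $A$, then $\int g''dm=0$ and $\|g''\|_A^2=4\int(g')^2dm$.
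\item[(c)] $\|h\|_A\le\int_A|h|\sqrt{2/\sigma_A}\,dm$.
\item[(d)] If bounded functions $\psi_i$ are non-zero and orthogonal in $L^2(\mu)$, and vanish outside a set $U\subseteq A\cap\{u<1\}$, then
\[\sum_i\frac{\|\psi_i\,(u')^2\|_A^2}{\int\psi_i^2\,d\mu}\le\int_U\frac{2}{\sigma_A}\,d\mu .\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho$ be the probability, starting at $\omega$, of returning to $\omega$ after leaving $A$. Then $\sigma_A(\omega)\ge p/(1-\rho)$ and $\rho\ge(1-q(\omega,\omega'))(1-q(\omega',\omega))$. This gives (a).

The first claim in (b) follows from the martingale property, as $g(o)=0$ and $g(B_s)=0$ for large $s$. Similarly, the expected integral of $g''(B)$ until the exit from $A$, starting at $\omega$, is $-2g(\omega)$. Expanding the square and using the Markov property gives $\|g''\|_A^2=-4\int gg''dm$. Since $g^2$ is a test function, this equals $4\int(g')^2dm$.

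For $\omega$ inside an edge, let $\eta_\tau(\omega)$ be the local time at $\omega$ during the sojourn $\tau$, divided by the density of $m$ at $\omega$. In each sojourn that visits $\omega$ this is an exponential variable, whose mean must be $1/\sigma_A(\omega)$. Hence
\[\int_\tau h(B_s)\,ds=\int h\eta_\tau\,dm,\qquad \E\sum_\tau\eta_\tau(\omega)^2=2/\sigma_A(\omega).\]
Now (c) is Minkowski's inequality, and (d) is Bessel's inequality for each $\eta_\tau\mathbf 1_U$.
\end{proof}

A \emph{$4$-adic interval} is an interval $I=(i4^{-j},(i+1)4^{-j})\subset(0,1)$ with integers $i,j\ge1$. If $0<a<b\le1$, then $(a,b)$ contains one of length at least $(b-a)/8$. Let $\varphi_I$ be the $C^1$ function which vanishes outside $I$ and whose second derivative equals $1,-1,-1,1$ on the four quarters of $I$. The function $(\varphi_I')^2$ is symmetric about the center of $I$, and its mean on $I$ is $|I|^2/48$.

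\section{An overview of the proof of Theorem \ref{thm:1}(i)}\label{s:overview}
Let $\mathcal W$ be the family of all strands of $u$ over all $4$-adic intervals. For $W\in\mathcal W$ let $\delta_W$ be the length of its interval. Any two members of $\mathcal W$ are nested or disjoint. Set $\Phi(x):=x^2\log(\ee/x)$ on $[0,1]$.

\begin{proposition}\label{p:main}
Uniformly in $t$, we have $\sum_{W\in\mathcal W}\Phi(\delta_W)\lesssim1$.
\end{proposition}

Counting upcrossings of $u(B)$ would bound $\sum\delta_W^2$ on each scale separately. Bessel's inequality allows us to add up all the scales. The logarithm is a coupon collector effect, and is the delicate part, because a non-reversible chain can visit many targets in a nearly deterministic order. We show that a martingale can do so only for targets of bounded total height.

If $w:=\min(u,1)$, then each edge $e$ with $|\nabla w(e)|>0$ contains a strand $W\in\mathcal W$ with $\delta_W\ge|\nabla w(e)|/8$. So the proposition implies
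\begin{equation}\label{e:edges}
\sum_{e\in E}\Phi(|\nabla w(e)|)\lesssim1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
Every strand over $(a,b)$ contains a strand over any subinterval. Hence the number of strands can only increase when the interval shrinks. By Proposition \ref{p:main}, $\log n_u(I)\lesssim\log(\ee/|I|)$ for $4$-adic $I$. Assign to each $(a,b)$ a $4$-adic subinterval $I$ of length at least $(b-a)/8$. Each $I$ is assigned to a set of pairs of area $O(|I|^2)$, so
\begin{equation}\label{e:unit}
\iint_{1/2<a<b<1}n_u\log n_u\,da\,db\lesssim1 .
\end{equation}

Suppose $v$ has two strands over $(a,b)$, and choose in each a point at level $\sqrt{ab}$. To pass from one point to the other, $v(B)$ must rise either from $\sqrt{ab}$ to $b$ or from $a$ to $\sqrt{ab}$. Hence $p\le2\sqrt{a/b}$. So if $t_k:=(p^2/18)^{k}$, then $n_v(t_{k+1},t_k/2)\le1$.

Let $\Lambda:(0,1]\to[0,\infty)$ be continuous, with $\Lambda(1)=0$, decreasing linearly by $1/k$ on $[t_k/2,t_k]$ for each $k\ge1$, and constant on the remaining intervals. By \eqref{e:v0}, $f:=\Lambda\circ v$ is proper. As $\Lambda\circ v$ is monotone on edges, $n_f(a,b)=n_v(\Lambda^{-1}(b),\Lambda^{-1}(a))$ for almost all $0<a<b$. This is at most $1$ unless both preimages lie in the same interval $[t_k/2,t_k]$. By \eqref{e:unit} with $t=t_k$, we get $\mathcal I_1(f)\lesssim\sum_kk^{-2}$.
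\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
Suppose that $G$ is coverable, and take $o$ to be the source of $\theta$. The function $(2w-1)^+$ has finite support and equals $1$ at $o$. So $\frac12\le\sum_e|\theta(e)||\nabla w(e)|$. For each $\eps>0$ we have
\[xy\le\eps\Phi(x)+C_\eps\, y^2/\log(2+1/y)\qquad(0\le x\le1,\ y>0),\]
because $y>\eps x\log(\ee/x)$ forces $x\le C_\eps y/\log(2+1/y)$. Take $\eps$ small and use \eqref{e:edges}. We find that the edges with $|\nabla w|>0$ contribute at least a positive constant to the series in the theorem. These edges leave every finite set as $t\to0$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:proof}
Say that $\omega\in A$ is \emph{$\delta$-deep} in $A$ if every path from $\omega$ to the complement of $A$ contains a point at which $|u-u(\omega)|\ge\delta$.

\begin{lemma}\label{l:oneway}
Let $A_1,\ldots,A_k$ be disjoint bounded open subsets of $\{u<1\}$. Let $\omega_i$ be $\delta_i$-deep in $A_i$, with $\sigma_{A_i}(\omega_i)\le\sigma$. If some $z$ satisfies $q(z,\omega_i)\le p/(12\sigma)$ for all $i$, then $\sum_i\delta_i\le8$.
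\end{lemma}
\begin{proof}
Put $\theta:=p/(12\sigma)\le1/12$ and $q_{ij}:=q(\omega_i,\omega_j)$, and start $B$ at $z$. Given $i\neq j$, one of the two points, say $\omega_i$, is visited first with probability at least $(1-\theta)/2$. Then $q_{ij}\le2\theta/(1-\theta)\le3\theta$, and $q_{ji}\ge9\theta$ by Lemma \ref{l:basic}(a). By the triangle inequality, the relation $q_{ij}\le3\theta$ is therefore a linear order. Relabel so that $q_{ji}\ge9\theta$ whenever $j>i$.

Let $T_i$ be the hitting time of $\{\omega_i,\ldots,\omega_k\}$, and $E_i:=\{T_i<\infty,\,B_{T_i}=\omega_i\}$. Since $\theta\ge q(z,\omega_i)\ge9\theta\,\Pr[E_i^c]$, we have $\Pr[E_i]\ge8/9$. Let $h_i:=u(\omega_i)$ and $M_i:=u(B_{T_i})$, with $M_i=0$ if $T_i=\infty$. Then $(M_i)$ is a supermartingale. Set
\[D_i:=\E(h_i-M_i)^+,\qquad\gamma_i:=\E[(h_i-M_{i+1})^+;E_i].\]
By Jensen's inequality on $E_i^c$, we have $\E(h_i-M_{i+1})^+\ge D_i+\gamma_i$. Hence
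\begin{equation}\label{e:D}
D_{i+1}\ge D_i+\gamma_i-(h_i-h_{i+1})^+ .
\end{equation}

We bound $\gamma_i$ in two ways. On $E_i$, the process $u(B)$ moves by $\delta_i$ between times $T_i$ and $T_{i+1}$, and the first such move is downwards with probability at least $1/2$. So $\gamma_i\ge\frac49\delta_i$. Next, the supermartingale property gives $\gamma_i\ge\E[(M_{i+1}-h_i)^+;E_i]$. Considering $E_i\cap E_{i+1}$, we get $\gamma_i\ge\frac79|h_{i+1}-h_i|$, whatever the sign of $h_{i+1}-h_i$. A convex combination gives $\gamma_i\ge\frac12|h_{i+1}-h_i|+\frac17\delta_i$. By \eqref{e:D},
\[D_{i+1}-\tfrac12h_{i+1}\ge D_i-\tfrac12h_i+\tfrac17\delta_i .\]
Since $0\le D_i\le h_i\le1$, we obtain $\sum_{i<k}\delta_i\le7$. Finally $\delta_k\le1$, as a downward move of size $\delta_k$ from $\omega_k$ is possible.
\end{proof}

\begin{lemma}\label{l:matthews}
There is an absolute constant $C_0$ with the following property. Let $\nu$ be a probability measure carried by $U\subseteq\widetilde G$, and let $\kappa_1\ge\cdots\ge\kappa_J\ge0$ be measurable functions. Suppose that
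\[\nu\{\omega:q(z,\omega)<\kappa_j(\omega)-j^{-2}\}\le \ee^{-C_0j}\quad\text{for all }z\text{ and }j.\]
Then $\sum_j\kappa_j(\omega)\lesssim1$ for some $\omega\in U$.
\end{lemma}
\begin{proof}
Order points by their hitting times. To break ties, replace $(U,\nu)$ by its product with the unit interval and use the lexicographic order. Start with $U_1:=U$ and $z_1:=o$. At step $j$, sample $z_{j+1}$ from $\nu(\cdot\mid U_j)$ and wait until $B$ hits it. No point of $U_j$ was visited before this step begins, so the conditional probability of waiting forever is
\[\pi_j:=\int q(z_j,\omega)\,\nu(d\omega\mid U_j).\]
Summing over the steps that are started, we get $\E\sum_j\pi_j\le1$. If $z_{j+1}$ is hit, let $U_j'$ consist of the points of $U_j$ which come after it. Put $\xi_j:=\nu(U_j')/\nu(U_j)$ and
\[U_{j+1}:=\{\omega\in U_j':\kappa_j(\omega)-j^{-2}\le q(z_j,\omega)\le4\pi_j/\xi_j\}.\]
We stop if this set is null. By Markov's inequality, $\nu(U_{j+1})\ge\nu(U_j')/2$ whenever $\nu(U_j')\ge4\ee^{-C_0j}$.

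Condition on a trajectory which visits every point. Then the $\xi_j$ form an initial segment of an i.i.d.\ uniform sequence. By the law of large numbers, if $C_0$ is large, then with probability at least $1/2$ this sequence satisfies
\[\xi_1\cdots\xi_j\ge2^{j+1}\ee^{-C_0j}\quad\text{and}\quad\xi_1+\cdots+\xi_j\ge j/C_0\qquad\text{for all }j.\]
On this event, induction shows that $\nu(U_{J+1})>0$. For $\omega\in U_{J+1}$, summation by parts gives
\[C_0^{-1}\sum_j\kappa_j(\omega)\le\sum_j\xi_j\kappa_j(\omega)\le2+4\sum_j\pi_j.\]
This happens with probability at least $p/2$, and the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $W$ be a strand over a $4$-adic interval $I$. If $\varphi$ vanishes outside $I$ and has a Lipschitz derivative, then $\varphi(u)\mathbf 1_W$ is a test function. So $\int_W\varphi''(u)\,d\mu=0$ by Lemma \ref{l:basic}(b). This means that the image of $\mu|_W$ under $u$ has an affine density on $I$.

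Set $\psi_W:=\varphi_I''(u)\mathbf 1_W$. This function has mean zero and is constant on every smaller strand. Hence the $\psi_W$ are orthogonal in $L^2(\mu)$. By Lemma \ref{l:basic}(b),
\[\|\psi_W(u')^2\|_A^2=4\int_W\varphi_I'(u)^2\,d\mu=\mu(W)\delta_W^2/12\qquad\text{for }A\supseteq W.\]
Lemma \ref{l:basic}(d) now gives
\begin{equation}\label{e:bessel}
\sum_{W\subseteq A}\delta_W^2\le24\int_A\frac{d\mu}{\sigma_A}\qquad(A\in\mathcal W).
\end{equation}

For $l\ge1$ call $W$ \emph{$l$-thin} if $\mu(W)\le \ee^{-4l}\delta_W$, and call every strand $0$-thin. Let $s_l:=1/\sigma_A$ on each maximal $l$-thin strand $A$, and $s_l:=0$ elsewhere. A smaller set has more sojourns visiting a given point, so $1/p\ge s_0\ge s_1\ge\cdots$. We claim that for all $z$ and $l\ge1$,
\begin{equation}\label{e:ball}
\mu\{\omega:q(z,\omega)<\tfrac p{24}s_l(\omega)-l^{-2}\}\lesssim \ee^{-l}.
\end{equation}
In each maximal $l$-thin $A$, discard the points at which $u$ is within $\ee^{-2l}\delta_A$ of an end of the interval. The discarded points have total measure at most $2\ee^{-2l}$. The other points are $\ee^{-2l}\delta_A$-deep, and those in \eqref{e:ball} satisfy $p\le\sigma_A(\omega)\le l^2$. Split them into $O(l)$ classes of the form $\sigma/2<\sigma_A(\omega)\le\sigma$. For a given class, choose one point from each $A$ that meets it. By Lemma \ref{l:oneway} these strands satisfy $\sum \ee^{-2l}\delta_A\le8$, and so $\sum\mu(A)\le8\ee^{-2l}$. This proves \eqref{e:ball}.

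Fix $J$ and $\lambda$, and suppose that $U:=\{\sum_{l\le J}s_l>\lambda\}$ has measure $\ee^{-y}>0$. Let $C_1$ be a large integer. By \eqref{e:ball}, Lemma \ref{l:matthews} applies to $\nu=\mu(\cdot\mid U)$ and $\kappa_j=\frac p{24}s_{C_1(\lceil y\rceil+j)}$. By monotonicity of $s_l$, the point it provides has $\sum_{l\le J}s_l\lesssim1+y$. Thus $\lambda\lesssim1+y$. This is an exponential tail bound, uniform in $J$, so $\int\sum_ls_l\,d\mu\lesssim1$.

Summing \eqref{e:bessel} over the maximal $l$-thin strands and then over $l$, we obtain
\[\sum_{W\in\mathcal W}\delta_W^2\Big(1+\log^+\frac{\delta_W}{\mu(W)}\Big)\lesssim1 .\]
This bounds the sum of $\Phi(\delta_W)$ over the strands with $\mu(W)\le\delta_W^{3/2}$. For each $\delta=4^{-j}$ there are at most $\delta^{-3/2}$ other strands with $\delta_W=\delta$, and $\sum_\delta\delta^{-3/2}\Phi(\delta)<\infty$.
\end{proof}

\section{Networks in series and the proof of Theorem \ref{thm:2}(i)}\label{s:series}
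\begin{lemma}\label{l:bd}
Consider a birth and death chain with weight $c_i$ on $\{i,i+1\}$, where $r_i:=\sum_{j\ge i}1/c_j<\infty$. Let $m_i:=\frac14c_i\exp(-\log^2r_{i+1})$. If $\sum_i\ee^{-m_i/4}<\infty$, then a.s., for all large $i$, the chain steps from $i+1$ to $i$ at least $m_i$ times.
\end{lemma}
\begin{proof}
Realize the chain as the successive distinct visits to $\{r_i\}$ of a Brownian motion started at $r_0$ and stopped at $0$. By the first Ray--Knight theorem \cite[Ch.~XI]{RY}, its local times at $r\in[0,r_0]$ are distributed as $|Z_r|^2$, where $Z$ is a planar Brownian motion from $0$. Spitzer's test \cite{Sp} states that if $g(r)\downarrow0$ as $r\downarrow0$ and $\int_0 dr/(r|\log g(r)|)<\infty$, then a.s.\ $|Z_r|>\sqrt r\,g(r)$ for all small $r$. So the local time at $r$ exceeds $\exp(-\log^2r)$ for all small $r$.

For the unstopped motion, the number of excursions from $r_{i+1}$ that reach $r_i$ within this amount of local time is Poisson with mean $2m_i$. It is less than $m_i$ with probability at most $\ee^{-m_i/4}$. Apply the Borel--Cantelli lemma.
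\end{proof}

\begin{lemma}\label{l:glue}
Let $G$ be a graph, possibly with multiple edges. Suppose that contracting disjoint finite connected sets turns $G$ into finite graphs $H_0,H_1,\ldots$ connected in series, where $H_i$ has terminals $a_i$ and $a_{i+1}$. Give each $H_i$ positive conductances. Let $\eps_i$ be the probability that the walk on $H_i$ misses some edge during its first $n_i\ge1$ commutes from $a_i$ to $a_{i+1}$ and back. If $\sum1/n_i=\infty$ and $\sum\eps_i<\infty$, then $G$ is reversibly coverable.
\end{lemma}
\begin{proof}
Set $m_i:=n_i(1+\sum_{j\le i}1/n_j)$. Then $\sum1/m_i=\infty$ and $\sum1/m_i^2<\infty$. Define $1=r_0>r_1>\cdots>0$ by
\[r_i-r_{i+1}=\exp(-\log^2r_{i+1})/(4m_i).\]
Since $\sum1/m_i=\infty$, we have $r_i\to0$. Multiply the conductances of $H_i$ by a constant, so that the effective resistance between its terminals is $r_i-r_{i+1}$. The walk on the union is transient. By Lemma \ref{l:bd}, it makes at least $n_i$ commutes in $H_i$ for all large $i$. Its steps in $H_i$ form an initial segment of the walk on $H_i$. By Borel--Cantelli it a.s.\ crosses all but finitely many edges, so it crosses all of them with some probability $p>0$.

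Now undo the contraction, giving the edges inside each contracted set $Z$ a large conductance $C_Z$. As $C_Z\to\infty$, the probability that a visit to $Z$ crosses all its inner edges tends to $1$, and the law of the exit edge tends to its law in the contracted network. Both limits are uniform in the entrance point. The contracted walk has a finite expected number of visits to each $Z$. We can therefore choose the $C_Z$ so that, with probability at least $1-p/2$, the two walks cross the same sequence of uncontracted edges and every visit to a set $Z$ covers it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
Contract each $V_i$ and use unit conductances. Let $b_i:=k_i\log(2k_i)$, $s_i:=1+\sum_{j\le i}1/b_j$ and $n_i:=\lceil4b_is_i\rceil$. Then $\sum1/n_i=\infty$. Moreover $\eps_i\le k_i\ee^{-n_i/k_i}\le(2k_i)^{1-4s_i}\le2^{-s_i}/b_i$, which is summable.
\end{proof}

\section{Proof of Theorem \ref{thm:1}(ii)}\label{s:suff}
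Write $\alpha=3+2\eta$. Constants here may depend on $\eta$ and $f$. We shall contract the strands over a sparse family of intervals at every scale, and connect them by descending paths.

\emph{Removing local minima.} Let $o$ minimize $f$. Let $\hat f(x)$ be the minimum, over paths from $o$ to $x$, of the maximum of $f$ on the path. Then $\hat f\ge f$ is proper and has connected sublevel sets. So every vertex is joined to $o$ by a path along which $\hat f$ does not increase.

We claim that $n_{\hat f}(a,b)\le n_f(a,b)$ when $a,b\notin f(V)$. Given a strand $W$ of $\hat f$, choose an edge $\{x,y\}$ through which it reaches level $b$, with $\hat f(x)<b<\hat f(y)$. Then $f(y)=\hat f(y)$, and $x$ is joined to $o$ inside $\{f<b\}$. So this edge meets a strand $W'$ of $f$. If $f(x)<a$, then $W'$ is a segment of this edge. Otherwise $x\in W'$, and all vertices of $W'$ satisfy $a<\hat f<b$ and belong to $W$. In both cases $W'$ determines $W$. This proves the claim, and we may assume that $f=\hat f$.

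\emph{Windows and gaps.} Since $\mathcal I_\alpha(f)<\infty$, monotonicity of $n_f$ shows that $n_f(a,a+1)=1$ for large $a$. After subtracting a constant from $f$, this holds for $a\ge-1$. For $i\ge0$, call $[2i,2i+1]$ a \emph{window} and $(2i-1,2i)$ a \emph{plateau}. Treating separately the pairs with $n_f(a,b)\le(b-a)^{-1/2}$, we see that
\begin{equation}\label{e:window}
\iint_{2i<a<b<2i+1}n_f(a,b)\log^\alpha\frac{\ee}{b-a}\,da\,db\lesssim1 .
\end{equation}
Let $\ell_j:=\eps2^{-j}j^{-1-\eta}$, where $\eps\sum_{j\ge1}j^{-1-\eta}=1/2$. In a given window, let $I_j$ be the integral of $n_f$ over $\ell_{j+1}<b-a\le\ell_j$. By \eqref{e:window}, $\sum_jj^\alpha I_j\lesssim1$. The \emph{gaps of level $j$} are $2^j$ intervals of length $\ell_j$ in the window, placed with period $2^{-j}$. By averaging over their common offset and using monotonicity of $n_f$, we can place them so that the total number $N_j$ of strands over them is $O(2^jI_j/\ell_j)$. Hence
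\begin{equation}\label{e:Nj}
\sum_jN_j4^{-j}j^{2+\eta}\lesssim1 .
\end{equation}
We use only the gaps of levels $j\le J$, where $J$ is large and depends on the window.

Form $G^+$ by subdividing the edges of $G$ wherever $f$ crosses an endpoint of a window or a gap, and then adding an undivided copy of each edge of $G$ that does not span a plateau. It suffices to show that $G^+$ is reversibly coverable. Indeed, the series and parallel laws turn a network on $G^+$ into one on $G$, and crossing an undivided copy gives a crossing of the original edge. An edge spanning a plateau is its only strand, so it is crossed by every path from $o$ to infinity.

Let $f^*(x)$ be the Lebesgue measure of the set of $s\le f(x)$ which lie in a window but not in a gap. Contract all edges of $G^+$ on which $f^*$ is constant. Each strand over a gap or a plateau is then contained in a single vertex. Let $a_i$ be the vertex containing the strand over $(2i-1,2i)$. Every path across that plateau visits $a_i$, so we obtain finite graphs $H_i$ in series, one for each window. Also $f^*(a_{i+1})-f^*(a_i)\ge1/2$.

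\emph{The conductances.} Fix $i$. Let $S_0:=\{a_i\}$. For $1\le j\le J$, let $S_j$ consist of $a_i$ and the vertices containing strands over gaps of level $j$. Let $S_{J+1}$ be the whole vertex set of $H_i$, and let $N_{J+1}$ be the total number of its vertices and edges. For $J$ large, $N_{J+1}\le3^J$, so \eqref{e:Nj} holds with this term included.

For $1\le j\le J+1$, join each vertex of $S_j$ to $S_{j-1}$ by a descending path. Such a path traverses a gap of level $j-1$, or reaches $a_i$, after a drop $\ell\lesssim2^{-j}$ of $f^*$. Add $j^{2+\eta}\ell/|\nabla f^*(e)|$ to the conductance of each of its edges $e$. The path then has resistance at most $j^{-2-\eta}$, and we have added $O(4^{-j}j^{2+\eta})$ to the energy of $f^*$.

Define the level of an edge as the least level of a gap that it spans, or $J+1$ if there is none. There are at most $N_j$ edges of level $j$, and they satisfy $|\nabla f^*|\lesssim2^{-j}$. Add $j^{2+\eta}$ to the conductance of each. By \eqref{e:Nj}, the total energy of $f^*$ is $O(1)$. So the effective conductance between $a_i$ and $a_{i+1}$ is $O(1)$.

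\emph{Covering $H_i$.} Run the walk on $H_i$ in continuous time, with the conductances as jump rates, and let $L^x$ be the time spent at $x$. Suppose that $x,y$ are at effective resistance $R$. When $L^x$ reaches $\ell$, the time $L^y$ dominates a compound Poisson variable with Laplace transform $\exp(-\ell\theta/(1+\theta R))$. Hence, as in \cite{KKLV}, at that moment
\begin{equation}\label{e:kklv}
\Pr[L^y\le\ell-s]\le\exp(-s^2/(4\ell R)).
\end{equation}
Put $U_k:=S_{\min(2^k-1,J+1)}$. Then $\log|U_k|\lesssim2^k$, and each vertex of $U_{k+1}$ is within resistance $O(2^{-k(1+\eta)})$ of a vertex of $U_k$. Stop the walk when $L^{a_i}=\lambda$. Let $\lambda_0:=\lambda$ and $\lambda_{k+1}:=\lambda_k-c\lambda2^{-k\eta/4}$, with $c$ so small that all $\lambda_k\ge\lambda/2$. By \eqref{e:kklv}, we have $L^y\ge\lambda_k$ for all $k$ and all $y\in U_k$, except with probability
\[\sum_k\exp\big(C2^k-c'\lambda2^{k(1+\eta/2)}\big).\]
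The probability that some edge is still uncrossed when the time spent at one of its endpoints reaches $\lambda/2$ is at most $2\sum_jN_j\exp(-\lambda j^{2+\eta}/2)$. Both sums are exponentially small for large $\lambda$. The number of commutes made is Poisson with mean $O(\lambda)$. Taking $\lambda$ to be a small multiple of $i$, we may apply Lemma \ref{l:glue} with $n_i=i+1$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{s:qi}
In $G$, many disjoint paths pass through a small box, and all of them can be contracted. In $G'$ these paths are forced to meet. A recursive construction then forces their endpoints to have different values of $v$ at most scales, so that only one path in each box is useful.

\subsection{The construction}
We use four large integers $k,r,d,K$, chosen in this order. Put
\[S:=4k^3,\qquad D:=dk^2,\qquad L:=\lceil KD\log K\rceil .\]
A \emph{box} is a rectangular grid with $4k$ rows and $16k^2$ columns. In $G$ it includes both diagonals of each unit square, and in $G'$ it includes none. This is the only difference between the two graphs.

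The \emph{pattern} consists of two terminals joined by $S$ internally disjoint paths of length $S$, called \emph{pillars}, together with some boxes. The pillars are indexed by $(i,c)$, where $1\le i\le4k$ and $1\le c\le k^2$. The $s$th vertex of a pillar is denoted by $(i,c,s)$, for $0\le s\le S$. We call these vertices \emph{junctions}. For each $1\le l<k$ and $1\le c<k^2$ there is one box. For every $i$, an edge joins $(i,c,4k^2l+i)$ to the left end of its row $i$, and another joins $(i,c+1,4k^2l+i)$ to the right end of its row $4k+1-i$.

To build a \emph{unit}, start with a single edge, regarded as a pillar edge. In each of $d$ rounds, replace every pillar edge by a copy of the pattern. Finally, replace every pillar edge by $D$ parallel \emph{fine} edges. The $S^{2j}$ pillar edges present after $j$ rounds grow into the \emph{cells of depth $j$}. With unit conductances, the fine edges of any cell have effective conductance $D$ between its terminals.

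A \emph{block} consists of $K$ units in parallel, and a \emph{stretch} of $L$ blocks in series. Connect stretches $n=1,2,\ldots$ in series, with parameters given by Lemma \ref{l:drop} below. We take $K\ge2^n$ so large that a unit has at most $K$ edges and $L\le K^2$.

Lastly, replace each junction by a large $3$-regular expander, its \emph{blob}. Attach the edges incident to the junction to distinct vertices of the blob, called \emph{ports}, at mutual distances greater than $2r+1$. Blobs inside a unit are chosen independently of $K$. We use expanders with a uniform spectral gap \cite{HLW}, so that in each blob
\begin{equation}\label{e:poincare}
\sum_xg(x)^2\lesssim\sum_e|\nabla g(e)|^2\quad\text{if $g$ vanishes on at least half of the vertices.}
\end{equation}
The resulting graphs are simple and have maximal degree at most $8$.

\subsection{The graph $G$ is reversibly coverable}
Write the reversal of $4k$ symbols as a product of adjacent transpositions, and realize each transposition by a pair of diagonals. This partitions each box into $4k$ disjoint paths, the $i$th of which connects the two junctions with index $i$. Contract the blobs and these paths, including their attaching edges. Give all other edges conductance $1$.

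Consider the function on a unit which increases by $S^{-d}$ along each fine edge. It is well defined after the contraction. Its energy on fine edges is $D$. A pattern has at most $k^3$ boxes, each with $O(k^3)$ edges. So the boxes added in round $j+1$ contribute $O(S^{2j}k^6(kS^{-j-1})^2)=O(k^2)$. Thus a block has effective conductance $O(KD)$.

In a pattern, every junction is within $O(k^2)$ pillar edges of a terminal or of a vertex shared by $k^2$ pillars. So its resistance to the first terminal is $O(k^2/D+S/(k^2D))=O(1/d)$. Summing over depths, every vertex of a block is within resistance $O(1)$ of its first terminal. Hence excursions from this terminal cross any given edge at rate $\gtrsim1$, and reach the other terminal at rate $O(KD)$. After $\lceil CKD\log K\rceil$ commutes, a given edge is missed with probability at most $K^{-10}$. Lemma \ref{l:glue} applies, since each stretch contributes at least a constant to $\sum1/n_i$ and at most $K^{-6}$ to $\sum\eps_i$.

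\subsection{The graph $G'$ is not coverable}
\begin{lemma}\label{l:drop}
Fix $n$, and let the parameters $k,r,d,K$ of the $n$th stretch be successively large enough. Consider any transient chain on $G'$ which crosses all edges with probability at least $1/n$ and has $v\le1/2$ on this stretch. Then the median of $v$ on the last blob of the stretch is greater than $1-2^{-n}$ times its median on the first.
\end{lemma}
If $G'$ were coverable, the lemma would apply for all large $n$. The medians would then stay bounded away from $0$, contradicting \eqref{e:v0}. So Theorem \ref{thm:3} follows from the lemma.

\begin{proof}
Suppose that the conclusion fails. Implicit constants may depend on $n$, but not on $k,r,d,K$. Further dependence is shown by subscripts. All medians are lower medians.

\emph{Step 1: choosing a unit.} Let $t$ be twice the largest median of $v$ on the terminal blobs of the $L$ blocks. Define $u,\mu$ and $w=\min(u,1)$ as before, and let $\bar w$ assign to each junction the median of $w$ on its blob. Give each edge the weight
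\[\cE(e):=\mu(e)+\Phi(|\nabla w(e)|)+\mathbf 1_{\{e\text{ fine}\}}\Phi(|\nabla\bar w(e)|).\]
The function $\sqrt\Phi$ is increasing and concave, hence subadditive. Applying \eqref{e:poincare} to $\sqrt{\Phi((w-\bar w)^\pm)}$ and using \eqref{e:edges}, we find that $\sum_e\cE(e)\lesssim1$.

Regard each of the $KL$ units as an open set $A$, by excluding its two terminal blobs. Let $\Delta(A)$ be the absolute difference of $\bar w$ between its terminals. By assumption $\sum_A\Delta(A)\gtrsim K$. For suitable constants, this remains true when we sum only over units with
\[\Delta(A)\gtrsim1/L\quad\text{and}\quad\cE(A)\lesssim\Delta(A)/K.\]
Since $\Delta(A)^2\le\cE(A)$, these units have $\Delta(A)\lesssim1/K$. So there are $\gtrsim K^2$ of them. In each, all gradients of $w$ and $\bar w$ are $O(1/K)$. Hence $u<1$ on $A$ for large $K$, and $\Phi(x)\gtrsim x^2\log K$ for all these gradients $x$.

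Call a point \emph{deep} if it is $K^{-3/2}$-deep in its unit. Suppose that each of these units has a deep point with $\sigma_A\le\sigma$, and let $\nu$ be uniform on a choice of one such point per unit. By Lemma \ref{l:oneway}, $\nu\{q(z,\cdot)\le p/(12\sigma)\}\lesssim K^{-1/2}$ for all $z$, where $p=1/n$. Lemma \ref{l:matthews}, with $\kappa_j=p/(12\sigma)$ and $J\asymp\log K$, gives $\sigma\gtrsim\log K$. We may therefore fix one of these units $A$ such that, with $\Delta:=\Delta(A)$,
\begin{equation}\label{e:good}
\cE(A)\lesssim\Delta^2D\log K,\qquad\sigma_A\gtrsim\log K\text{ at all deep points.}
\end{equation}
Each passage from an endpoint of an edge $e$ to its midpoint becomes a crossing with probability $1/2$. So $\sigma_A\le2m(e)$ at the midpoint, and
\begin{equation}\label{e:mlower}
m(e)\gtrsim\log K\quad\text{for every edge $e$ of $A$ with }|\nabla u(e)|\ge2K^{-3/2}.
\end{equation}

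\emph{Step 2: regular cells.} The \emph{slope} of a cell of depth $j$ in $A$ is the increment of $\bar w$ between its terminals, multiplied by $\pm S^j/\Delta$. The sign is chosen so that $A$ has slope $1$. Along a uniformly random nested sequence of cells, the slopes form a martingale. By \eqref{e:good}, its second moment at depth $d$ is
\[\frac1{D\Delta^2}\sum_{e\text{ fine}}|\nabla\bar w(e)|^2\lesssim1 .\]
The \emph{frame} of a cell consists of the blobs, boxes and attaching edges of its own pattern, including its terminal blobs. Call a cell of depth $1\le j<d$ \emph{regular} if:
\begin{itemize}
\item[(a)] neither of its terminals is a terminal of its parent;
\item[(b)] its slope lies in $[1/2,C]$;
\item[(c)] the slopes of all its children are within $1/(100S)$ of its own;
\item[(d)] its frame has weight at most $Ck^2S^{-2j}\Delta^2\log K$.
\end{itemize}
Choose $j$ uniformly, and then a uniform cell of depth $j$. For large $C$, condition (b) has probability $\gtrsim1$ by the Paley--Zygmund and Chebyshev inequalities. Condition (a) fails with probability $2/S$. By orthogonality of martingale increments, (c) fails with probability $O(S^4/d)$. Each edge lies in the frames of at most three cells satisfying (a). So by \eqref{e:good}, the probability that (a) holds and (d) fails is $O(1/C)$. Altogether,
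\begin{equation}\label{e:many}
\sum_{Q\text{ regular}}S^{-2\,\mathrm{depth}(Q)}\gtrsim d .
\end{equation}

\emph{Step 3: most pillars are isolated.} Fix a regular cell $Q$ of depth $j$, and let $\lambda$ be its slope times $\Delta S^{-j-1}$. By (b) and (c), $\bar w$ is within $\lambda/50$ of the function that changes by $\lambda$ at each step along the pillars. By (d), the frame has $\mu$-measure $O_k(\lambda^2\log K)$, and the sum of $|\nabla u|^2$ over its edges is $O_k(\lambda^2)$.

Call a vertex of a blob of the frame \emph{normal} if $|u-\bar w|\le\lambda/10$ there. By \eqref{e:poincare}, only $O_k(1)$ of these vertices are not normal. Take $r$ larger than this number. Then every path through $r$ distinct vertices of such a blob contains a normal vertex.

The \emph{zone} of a box consists of the box, its attaching edges, and the balls of radius $r$, in the blobs, around the ports of these edges. The \emph{rim} of such a ball is the set of its vertices at distance $r$ from the center. Zones are disjoint and have at most $Z=Z(k,r)$ vertices. Call an edge \emph{flat} if $|\nabla u|\le\lambda/(10Z)$. Since $\mu(e)=m(e)|\nabla u(e)|^2$,
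\begin{equation}\label{e:nonflat}
m(e)\lesssim_{k,r}\log K\quad\text{for every non-flat edge of the frame.}
\end{equation}

Call a pillar \emph{linked} if, in some zone, a path of flat edges joins the rim of its ball to the rim of another ball. Such a path meets a normal vertex in both balls, so the two medians differ by at most $3\lambda/10$. The two junctions therefore have the same index $i$. Two such paths with different indices would intersect in the box, which is planar in $G'$. This would produce a flat path between rims with different indices, which is impossible. So each box links at most two pillars, and at least $S/2$ pillars are unlinked.

\emph{Step 4: test functions.} Choose a $4$-adic interval $I$ in the middle third of the interval between the terminal values of $\bar w$ in $Q$, with length $\delta\ge S\lambda/24$. Fix an unlinked pillar. Let $W$ be the part of $\{u\in I\}$ lying in the children of $Q$ on this pillar, excluding the frame of $Q$. Define a cutoff $\chi$ as follows.
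\begin{itemize}
\item On the pillar, meaning these children and the blobs between them, $\chi=1$ outside the zones of $Q$.
\item In a zone adjacent to the pillar, $\chi=1$ at the vertices joined to the pillar's rim by a flat path in the zone, and $\chi=0$ at the other vertices. Interpolate smoothly along edges, keeping $\chi$ constant near vertices.
\item In the terminal blobs of $Q$, $\chi=1$ on those components of $\{u\in I\}$ which contain a port of the pillar. Such a component contains no second port, as it has no normal vertex.
\item Elsewhere $\chi=0$.
\end{itemize}
Let $\varphi$ be any $C^1$ function vanishing outside $I$ with a $1$-Lipschitz derivative. Since the pillar is unlinked, $g:=\chi\varphi(u)$ is a test function. The cutoff has non-zero derivative only on $O_{k,r}(1)$ edges, none of them flat. By \eqref{e:nonflat} and the bound on the $\mu$-measure of the frame,
\begin{equation}\label{e:beta}
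g''=\varphi''(u)(u')^2\mathbf 1_W+\beta,\qquad\int|\beta|\,dm\lesssim_{k,r}\lambda^2\log K .
\end{equation}
A path that leaves $A$ from a point with $\chi>0$ and $u\in I$ meets a normal vertex in a terminal blob of $Q$. Hence $u$ changes along it by at least $\lambda$, and $\lambda\ge K^{-5/4}$ for large $K$. So all such points are deep.

Next we show that
\begin{equation}\label{e:muW}
\mu(W)\gtrsim d\lambda^2\log K .
\end{equation}
Let $\tilde u$ be $u$ truncated at the two endpoints of $I$. Its medians at the terminals of $Q$ differ by $\delta$, and the fine edges of the pillar have effective conductance $D/S$. By \eqref{e:poincare}, the sum of $|\nabla\tilde u|^2$ over these edges and the blobs that they meet is $\gtrsim D\delta^2/S\gtrsim d\lambda^2$. The frame contributes $O_k(\lambda^2)$. The edges with $|\nabla u|<2K^{-3/2}$ contribute at most $\lambda^2$ for large $K$. Every other edge has $\mu(e\cap W)\gtrsim|\nabla\tilde u(e)|^2\log K$, by \eqref{e:density} and \eqref{e:mlower}. This proves \eqref{e:muW}.

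Below, $o(1)$ is a quantity that is small when $d$ is large in terms of $k,r$. By Lemma \ref{l:basic}(b), \eqref{e:beta} and \eqref{e:muW},
\begin{equation}\label{e:mean}
\int_W\varphi''(u)\,d\mu=o(1)\mu(W).
\end{equation}
We may take $\varphi''=(\varphi_I'/\delta)^2-1/48$ on $I$, since this function is orthogonal to affine functions. This gives $\int_W\varphi_I'(u)^2d\mu=(1/48+o(1))\delta^2\mu(W)$. Now take $\varphi=\varphi_I$. By Lemma \ref{l:basic}(b), $\|g''\|_A\gtrsim\delta\sqrt{\mu(W)}$.

Let $\psi$ be $\varphi_I''(u)$ minus its $\mu$-average on $W$, extended by zero outside $W$. By \eqref{e:beta} and $\int g''dm=0$, we have $\int|\psi(u')^2-g''|\,dm\le2\int|\beta|\,dm$. Lemma \ref{l:basic}(c) and \eqref{e:good} give
\[\|\psi(u')^2-g''\|_A\lesssim_{k,r}\lambda^2\sqrt{\log K},\]
which is $o(1)\delta\sqrt{\mu(W)}$. As $\int\psi^2d\mu\le\mu(W)$, we conclude that
\begin{equation}\label{e:ratio}
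\frac{\|\psi(u')^2\|_A^2}{\int\psi^2d\mu}\gtrsim\delta^2\gtrsim\Delta^2S^{-2j}.
\end{equation}

\emph{Step 5: the contradiction.} Consider the functions $\psi$ for all unlinked pillars of all regular cells. Two of their supports can meet only if one cell lies in the other. In that case, by (b) and for large $k$, the interval of the smaller cell is at least four times shorter. So the function of the larger cell is constant on the support of the other. Hence these functions are orthogonal. Lemma \ref{l:basic}(d), together with \eqref{e:ratio}, \eqref{e:many} and \eqref{e:good}, yields
\[Sd\Delta^2\lesssim\mu(A)/\log K\lesssim dk^2\Delta^2 .\]
Since $S=4k^3$, this is false for large $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:4}}\label{s:Z2}
We place highly conducting rings at polylogarithmic distances from each other. This leaves room for the conductances to vary slowly, while each vertex is only a doubly logarithmic resistance away from a ring.

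For $j\ge1$, let $L_1:=\max(\log j,1)$ and $L_{i+1}:=\max(\log L_i,1)$. Put
\[b_j:=L_1L_2L_3L_4^2,\qquad h_j:=\lceil L_1^2\rceil,\qquad\rho_1:=1,\qquad\rho_{j+1}:=\rho_j+3h_j,\]
so that $\rho_j\asymp jh_j$. Define $\gamma(\rho_j):=j^{10}b_j$ and $\gamma:=b_j$ on $[\rho_j+h_j,\rho_j+2h_j]$, and interpolate $\log\gamma$ linearly in between. Give the edge $\{x,y\}$ conductance $\gamma(\max(\|x\|_\infty,\|y\|_\infty))$. The slope of $\log\gamma$ is $O(L_1/h_j)$, so the transition probabilities tend to $1/4$.

Let $S_j:=\{\|x\|_\infty=\rho_j\}$ and $x_j:=(\rho_j,0)$. Let $A_j$ be the closed annulus between $S_j$ and $S_{j+1}$. The effective resistances satisfy
\begin{equation}\label{e:res}
R(S_j,S_{j+1})\asymp\frac1{jb_j},\qquad\max_{z\in S_j}R(z,x_j)\lesssim\frac{j^{-7}}{jb_j},\qquad\max_{z\in A_j}R(z,x_j)\lesssim\frac{L_2}{b_j}.
\end{equation}
For the first estimate, use parallel straight paths and the Nash-Williams inequality. For the second, follow the ring. For the third, recall that a square grid of side $3h_j$ has resistance diameter $O(\log(3h_j))$. By the first two estimates, the walk started anywhere on $S_j$ hits $x_j$ before any other ring with probability $1-O(j^{-7})$.

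Define the \emph{rate} of a set of excursions from $x_j$ as its probability times the total conductance at $x_j$. Call an excursion \emph{long} if it reaches another ring. Long excursions have rate $O(jb_j)$, and those reaching $S_{j+1}$ have rate $\asymp jb_j$. Let $c_j$ be the rate of excursions whose next visit to $\{x_i:i\ge1\}$ is at $x_{j+1}$. By the preceding paragraph $c_j\asymp jb_j$. By reversibility, the rate from $x_{j+1}$ to $x_j$ is also $c_j$.

Let $Y$ record the indices of the successive distinct points $x_j$ visited. From $j$, with probability $1-e_j>0$ it steps like the birth and death chain $Y'$ with weights $c_j$, where $e_j\lesssim j^{-7}$. The chain $Y'$ is transient, and its expected number of visits to $j$ is $O(jb_j)$. So $\prod_n(1-e_{Y_n'})>0$ a.s., and the law of $Y'$ is absolutely continuous with respect to that of $Y$. Apply Lemma \ref{l:bd}, with $r_j\asymp1/L_4$. We find that with positive probability $Y\to\infty$ and, for all large $j$, the walk completes at least $cjL_1L_2\sqrt{L_3}$ long excursions from $x_j$. In particular the walk is transient.

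Fix an edge of $A_j$. By \eqref{e:res}, the excursions from $x_j$ which cross it or never return have rate $\gtrsim b_j/L_2$. The probability that the above number of long excursions occurs before the first of these is at most
\[\Big(1-\frac{c'}{jL_2}\Big)^{cjL_1L_2\sqrt{L_3}}\le j^{-4}\]
for large $j$. As $A_j$ has $O(j^2)$ edges, the Borel--Cantelli lemma shows that with positive probability all but finitely many edges of $\Z^2$ are crossed. \qed

\end{document}
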